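\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\He}{\mathrm{He}}

\title{Uniform asymptotic sampling formulas\\ for the coalescent with recombination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sampling distribution of the two-locus infinite-alleles model has an expansion in inverse powers of the population-scaled recombination rate $\rho$. The known error estimates for this expansion hold the sample size $n$ fixed. In this paper, we determine how its accuracy depends on $n$. We prove that the error of the first $M$ terms, summed over all samples, is at most $C_M(n\log n/\rho)^M$ for all $M$, $n$ and $\rho$. This bound is sharp at every order, and we identify the asymptotic constant. When $\rho$ is comparable to $n\log n$, no truncation of the series is asymptotically exact. For that regime we give two closed-form sampling formulas that are, and we find the limiting total variation distance from independent loci. We also solve the recursion of Jenkins and Song for the second-order term, which makes that term fully explicit.
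\end{abstract}

\section{Introduction}

Under the neutral infinite-alleles model, the stationary distribution of a sample at one locus is given by the sampling formula of Ewens (1972). For two loci separated by recombination, the corresponding probabilities solve a linear system found by Golding (1984) and analyzed by Ethier and Griffiths (1990b), but no comparable formula is available. These probabilities are the input to composite likelihood estimators of recombination rates [Hudson (2001)]. They can be computed numerically for moderate samples [see Kamm et al.\ (2016) for the diallelic model], at a cost that rises quickly with the sample size.

Jenkins and Song (2010) proposed expanding the two-locus sampling probability as
\begin{equation}\label{expansion}
q=q_0+\frac{q_1}{\rho}+\frac{q_2}{\rho^2}+\cdots
\end{equation}
for a large recombination rate $\rho$. They found $q_1$ in closed form and reduced $q_2$ to an explicit part plus the solution of a recursion. The results were carried over to finite-alleles models by Jenkins and Song (2009). Jenkins and Song (2012) gave an algorithm for the terms of every order and showed that a Pad\'e approximant of sufficiently high order, depending on the sample, recovers $q$ exactly. Bhaskar and Song (2012) obtained $q_1$ for any number of loci. Jenkins, Fearnhead and Song (2015) constructed a diffusion and a coalescent that reproduce $q_0$ and $q_1$, and Alberti (2023) extended their coupling to many loci.

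In these works the sample is fixed while $\rho\to\infty$, so the error terms do not say how large $\rho$ must be for a sample of size $n$. The coupling arguments treat a coalescence between two lineages that have not yet recombined as a rare event, which requires $\rho\gg n^2$. The individual terms in the formula for $q_1/q_0$ are likewise of order $n^2$. We show that there is a great deal of cancellation, at every order, and that the correct condition is $\rho\gg n\log n$.

\subsection*{Main results}
Fix the mutation rates $\theta_A,\theta_B>0$, and let $\|\cdot\|$ denote the sum of absolute values over all outcomes of a sample of size $n\ge2$. Our main theorem states that
\[
\Bigl\|q-\sum_{k<M}\frac{q_k}{\rho^k}\Bigr\|\le C_M\Bigl(\frac{n\log n}{\rho}\Bigr)^M
\qquad\text{for all }M,\ n\text{ and }\rho,
\]
where $C_M$ depends only on $M$, $\theta_A$ and $\theta_B$. The factor $n\log n$ cannot be improved for any $M\geq1$. These results are given in Section~\ref{sec:uniform}, together with a closed form for the part of $q_2$ that was previously known through a recursion. In Section~\ref{sec:beyond}, we go beyond the range of (\ref{expansion}). For instance, if $n\to\infty$ and $\rho$ is of order $n\log n$, then with probability tending to one a fully typed sample satisfies
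\[
q=(1+o(1))\,q_0\exp\Bigl\{\frac{q_1}{\rho\,q_0}-\frac{\theta_A\theta_B(n\log n)^2}{8\rho^2}\Bigr\}.
\]

The proofs use the diffusion generator in linkage disequilibrium coordinates, as do Ohta and Kimura (1969) and Jenkins and Song (2012). We compare stationary distributions by the generator approach to Stein's method [Barbour (1990)], which Gan and Ross (2021) developed for the Ewens sampling formula. The main new tool is an estimate that exhibits the cancellation in the generator by embedding the sample in a larger one. We do not compute the constants $C_M$, and we do not obtain an exact formula for fixed $\rho$.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$ and $(x)_k=x(x+1)\cdots(x+k-1)$, and $\|\cdot\|_p$ is the $L^p$ norm of a random variable. The letter $C$ denotes a constant that may change from line to line. It may depend on $\theta_A$, $\theta_B$ and on fixed indices such as $M$ and $p$, but never on $n$ or $\rho$.

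\subsection{The two-locus sampling distribution and its expansion}

A sample consists of $a$ gametes typed at locus $A$ only, $b$ typed at locus $B$ only and $c$ typed at both, with $n=a+b+c$. Its \emph{outcome} is the pair of partitions, one for each locus, that record which of the labeled gametes share an allele. As in Jenkins and Song (2010), the \emph{configuration} $(\ba,\bb,\bc)$ of an outcome lists the allele counts $a_i$ and $b_j$ in the first two groups and the haplotype counts $c_{ij}$ in the third. The row and column sums of $\bc$ are $\bc_A=(c_{i\cdot})$ and $\bc_B=(c_{\cdot j})$, and $\be_i$ is a unit vector. The stationary probability of one particular outcome with this configuration is $q(\ba,\bb,\bc)$. At a single locus it reduces to Ewens' formula
\[
q^A(\ba)=\frac{1}{(\theta_A)_a}\prod_{i:\,a_i>0}\theta_A\,(a_i-1)!,
\]
and $q^B$ is defined in the same way. For a fixed configuration, $q$ is a bounded rational function of $\rho>0$, and this defines the coefficients in (\ref{expansion}). Put
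\[
\lambda^A_k=k(k+\theta_A-1),\qquad \psi^A(\ba)=a\theta_A-(\theta_A+a-1)\sum_i\delta_{a_i,1},
\]
and similarly for $B$.

\begin{proposition}[Jenkins and Song (2010)]\label{prop:JS}
Let $Q^A=q^A(\ba+\bc_A)$ and $Q^A_i=q^A(\ba+\bc_A-\be_i)$, and similarly for $B$. Then $q_0=Q^AQ^B$ and
\begin{equation}\label{q1}
q_1=\binom c2Q^AQ^B-\sum_i\binom{c_{i\cdot}}2Q_i^AQ^B-\sum_j\binom{c_{\cdot j}}2Q^AQ^B_j+\sum_{i,j}\binom{c_{ij}}2Q^A_iQ^B_j.
\end{equation}
Moreover, $q_2(\ba,\bb,\bc)=q_2(\ba+\bc_A,\bb+\bc_B,\bz)+\sigma(\ba,\bb,\bc)$ for an explicit function $\sigma$, and
\begin{equation}\label{q2rec}
\begin{split}
(\lambda^A_a+\lambda^B_b)\,q_2(\ba,\bb,\bz)={}&\sum_i[a_i(a_i-1)+\theta_A\delta_{a_i,1}]\,q_2(\ba-\be_i,\bb,\bz)\\
&+\sum_j[b_j(b_j-1)+\theta_B\delta_{b_j,1}]\,q_2(\ba,\bb-\be_j,\bz)\\
&+4\psi^A(\ba)\psi^B(\bb)q^A(\ba)q^B(\bb),
\end{split}
\end{equation}
with $q_2(\ba,\bb,\bz)=0$ when $a+b\le1$.
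\end{proposition}

\begin{definition}[Total error]
For fixed $(a,b,c)$ and a function $\mu$ of the outcome, $\|\mu\|$ is the sum of $|\mu|$ over all outcomes.
\end{definition}

In particular, $\frac12\|q-q_0\|$ is the total variation distance between $q$ and $q_0$.

\subsection{The two-locus diffusion}\label{sec:diffusion}

We label the alleles at each locus by points of $[0,1]$. A population is a probability measure $Z$ on $[0,1]^2$, with marginals $X$ and $Y$ and linkage disequilibrium $D=Z-X\otimes Y$. For $0\le s\le1$, let
\[
\varphi_sZ=X\otimes Y+sD.
\]
These maps preserve the marginals and satisfy $\varphi_s\varphi_t=\varphi_{st}$. A \emph{polynomial} is a function $F(Z)=\langle f,Z^m\rangle$, the integral of a bounded measurable function $f$ of $m$ gametes against the product measure. Define
\begin{align*}
\cL F(Z)&=\sum_{k\ne l}\langle\Psi_{kl}f-f,Z^m\rangle+\sum_k\bigl\langle\theta_A(\mathcal M^A_kf-f)+\theta_B(\mathcal M^B_kf-f),Z^m\bigr\rangle,\\
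\cR F(Z)&=-\partial_sF(\varphi_sZ)\big|_{s=1}.
\end{align*}
Here $\Psi_{kl}$ replaces the $l$th argument by the $k$th, and $\mathcal M_k^A$, $\mathcal M_k^B$ integrate one allele of the $k$th argument against Lebesgue measure. Both $\cL$ and $\cR$ are differential operators, so they do not depend on the choice of $f$ representing $F$.

The diffusion with generator $\frac12(\cL+\rho\cR)$ has a unique stationary distribution, and $q$ is the law of the outcome of a sample from it [Ethier and Griffiths (1990a, 1990b)]. Writing $\E$ for the stationary expectation, we have
\begin{equation}\label{stat}
\E(\cL+\rho\cR)F=0
\end{equation}
for every polynomial $F$. (This is an identity between moment measures, so $f$ need not be continuous.) We write $\E_\infty$ for the expectation when $X$ and $Y$ keep their laws but are independent, and $Z=X\otimes Y$. The corresponding sampling distribution is $q_0$.

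The measures $X$ and $Y$ are purely atomic. Their atom sizes $(x_i)$ and $(y_j)$ are Poisson--Dirichlet with parameters $\theta_A$ and $\theta_B$. We write $z_{ij}$ and $D_{ij}=z_{ij}-x_iy_j$ for the masses of $Z$ and $D$. For $u\ge0$, let $K_u$ and $L_u$ count the $x_i$ and the $y_j$ in $(2^{-u-1},2^{-u}]$. For every finite $p$,
\begin{equation}\label{PD}
\sup_u\|K_u\|_p<\infty,\qquad\text{and}\qquad \lim_{t\to\infty}t^{-1}\#\{i:x_i>e^{-t}\}=\theta_A\quad\text{a.s.},
\end{equation}
and likewise at $B$. The first fact follows from the factorial moment densities $\theta_A^r(x_1\cdots x_r)^{-1}(1-\sum x_i)^{\theta_A-1}$ [Watterson (1976)], and the second from the gamma process representation [Kingman (1975)]. Finally, the number of $A$-alleles in a sample of size $m$ is a sum of independent indicators with means $\theta_A/(\theta_A+k-1)$, $k\in[m]$. Its $L^p$ norm is therefore at most $C\log(m+1)$.

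\section{An asymptotic sampling formula uniform in the sample size}\label{sec:uniform}

Our main result holds for all sample sizes and all recombination rates.

\begin{theorem}\label{thm:main}
For every $M\ge1$ there is a constant $C_M=C_M(\theta_A,\theta_B)$ such that
\[
\Bigl\|q-\sum_{k=0}^{M-1}\frac{q_k}{\rho^k}\Bigr\|\le C_M\Bigl(\frac{n\log n}{\rho}\Bigr)^M
\]
for all $\rho>0$ and all $(a,b,c)$ with $n=a+b+c\ge2$.
\end{theorem}

A proof is given in Section~\ref{sec:pmain}. The case $M=3$ replaces the remainder $O(\rho^{-3})$ of Jenkins and Song (2010) by one that is summed over all outcomes and has explicit dependence on $n$. To show that this dependence is optimal, we use the following notation.

\begin{definition}[Critical recombination rate]
We set $\rho_n=\frac12\sqrt{\theta_A\theta_B}\;n\log n$.
\end{definition}

Let $W$ be a standard normal variable with distribution function $\Phi$. The Hermite polynomials are defined by $e^{tw-t^2/2}=\sum_k t^k\He_k(w)/k!$.

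\begin{theorem}\label{thm:sharp}
Let $a=b=0$ and $c=n\to\infty$. Under $q_0$, the statistic $W_n=q_1/(\rho_nq_0)$ converges in distribution to $W$, and for every $k$,
\[
\frac{q_k}{\rho_n^k\,q_0}-\frac{\He_k(W_n)}{k!}\to0\qquad\text{in probability.}
\]
If also $\rho/\rho_n\to\infty$, then for every $M\ge1$,
\[
\Bigl\|q-\sum_{k=0}^{M-1}\frac{q_k}{\rho^k}\Bigr\|\sim\frac{\E|\He_M(W)|}{M!}\Bigl(\frac{\rho_n}{\rho}\Bigr)^M.
\]
\end{theorem}

Thus, in a large sample, every term of (\ref{expansion}) is determined to leading order by $q_0$ and $q_1$. The proof uses the results of the next section and is given in Section~\ref{sec:psharp}.

For finite samples, we can solve the recursion (\ref{q2rec}) exactly. For $1\le k\le a$, let
\[
\chi^A_k(\ba)=\frac{(2k+\theta_A-1)\,a!}{(a-k)!\,(a+\theta_A)_k}
\Biggl[\theta_A-\sum_i\frac{a_i}{a}\sum_{j=0}^{k-1}\frac{(-1)^{k-1-j}(\theta_A+j)_k}{j!\,(k-1-j)!}\,\frac{\binom{a-a_i}{j}}{\binom{a-1}{j}}\Biggr],
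\]
and define $\chi^B_l(\bb)$ similarly.

\begin{proposition}\label{prop:q2}
For all $\ba$ and $\bb$,
\[
q_2(\ba,\bb,\bz)=4\,q^A(\ba)\,q^B(\bb)\sum_{k=2}^a\sum_{l=2}^b\frac{\chi^A_k(\ba)\,\chi^B_l(\bb)}{\lambda^A_k+\lambda^B_l}.
\]
\end{proposition}

The proof is in Section~\ref{sec:pq2}. Together with Proposition~\ref{prop:JS}, this gives $q_2(\ba,\bb,\bc)$ in closed form for every configuration.

\section{Sampling formulas beyond the range of the expansion}\label{sec:beyond}

In this section $a=b=0$ and $c=n$. When $\rho$ is of order $n\log n$, many lineages coalesce before they recombine. The loose-linkage coalescent of Jenkins, Fearnhead and Song (2015) allows at most one such event. To allow any number, we partition the sample according to Ewens' formula with parameter $\rho$, and then treat each block as one gamete with independent loci. This leads to the following formula.

\begin{definition}
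With $s(\cdot,\cdot)$ denoting the unsigned Stirling numbers of the first kind, let
\begin{equation}\label{qtilde}
\tilde q(\bc)=\frac1{(\rho)_n}\sum_{\mathbf m}q^A(\mathbf m_A)\,q^B(\mathbf m_B)\prod_{i,j}s(c_{ij},m_{ij})\,\rho^{m_{ij}},
\end{equation}
where the sum is over integer matrices with $0\le m_{ij}\le c_{ij}$.
\end{definition}

This is the sampling distribution of a Dirichlet process with random base measure $\rho\,X\otimes Y$, a construction of the kind studied by Teh et al.\ (2006).

\begin{theorem}\label{thm:resum}
There is a constant $C=C(\theta_A,\theta_B)$ such that, for all $n\ge3$ and $\rho>0$,
\[
\|q-\tilde q\|\le C\Bigl(\frac{n\sqrt{\log n}\,\log\log n}{\rho}+\frac1{\log n}\Bigr).
\]
\end{theorem}

We do not claim that this bound is optimal, but it tends to zero throughout the critical regime. There the formula can be simplified further.

\begin{theorem}\label{thm:critical}
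Suppose that $n\to\infty$ and $\rho_n/\rho\to t\in(0,\infty)$. Then
\begin{equation}\label{expform}
\frac{q_0}{q}\exp\Bigl\{\frac{q_1}{\rho\,q_0}-\frac{\rho_n^2}{2\rho^2}\Bigr\}\to1
\end{equation}
in probability, under both $q$ and $q_0$. Under $q_0$, the ratios $q/q_0$ are uniformly integrable and $W_n$ converges in distribution to $W$. In particular,
\[
\tfrac12\|q-q_0\|\to2\Phi(t/2)-1.
\]
\end{theorem}

These theorems are proved in Sections~\ref{sec:presum} and~\ref{sec:pcritical}. Passing to a subsample cannot increase the total variation distance. Hence, when $n$ and $\rho$ both tend to infinity, $\frac12\|q-q_0\|$ tends to $0$ if $\rho\gg n\log n$ and to $1$ if $\rho\ll n\log n$.

\section{Proofs of main results}

Throughout, $\ell=\log n$. Every polynomial below involves at most $\gamma n$ gametes for a fixed $\gamma$, on which the constants may depend.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pmain}

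A \emph{kernel} is a function of finitely many gametes that depends only on their two allelic partitions. It has \emph{at most $c$ linked arguments} if, apart from $c$ of them, each argument enters through only one of its two alleles. Let $S$ be the number of distinct $A$-alleles plus the number of distinct $B$-alleles among the arguments. For a kernel $f$, put
\[
|f|_p=\sup\frac{|f|}{(1+S/\ell)^p},\qquad
f^{[r]}(\xi)=\max\{|f(\xi')|:\xi'\text{ differs from }\xi\text{ in at most }r\text{ gametes}\}.
\]
For $\tau=A$, $B$ or $AB$, the \emph{$\tau$-type} of a gamete is its $A$-allele, its $B$-allele or its haplotype, respectively. If a tuple $\zeta$ of gametes has $H$ distinct $\tau$-types, with multiplicities $N_\alpha$, set
\[
\kappa_\tau(\zeta)=\sqrt H+\sum_\alpha N_\alpha2^{-N_\alpha}.
\]
Note that $1\le\kappa_\tau\le2S^2$, and that altering one gamete changes $\kappa_\tau$ by a bounded amount.

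We use three lemmas, which are proved in Sections~\ref{sec:pgen}--\ref{sec:papriori}. The first shows that $\cL$ costs a factor of roughly $m$, although it has $m^2$ terms.

\begin{lemma}\label{lem:gen}
Let $f$ be a kernel in $m$ gametes with at most $c$ linked arguments. Then $\cL\langle f,Z^m\rangle=\langle g,Z^{4m}\rangle$ for a kernel $g$ satisfying
\[
|g(\zeta)|\le C\bigl[m\kappa_A(\zeta)+m\kappa_B(\zeta)+\sqrt{cm}\,\kappa_{AB}(\zeta)\bigr]\,\E\bigl[f^{[1]}(\eta)^2\mid\zeta\bigr]^{1/2},
\]
where $\eta$ is an ordered sample of size $m$ drawn without replacement from $\zeta$.
\end{lemma}

On polynomials in $(X,Y)$ we have $\cR=0$ and $\cL=\cL_0+\cC$. Here $\cL_0$ contains the mutation terms and the pairs of arguments at the same locus, and
\begin{equation}\label{C}
\cC\langle f,X^a\otimes Y^b\rangle=2\sum_{k\le a}\sum_{l\le b}\langle f,D_{(k,l)}\otimes X^{a-1}\otimes Y^{b-1}\rangle,
\end{equation}
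where $D_{(k,l)}$ is $D$ acting on the $k$th $A$-variable and the $l$th $B$-variable. Since (\ref{C}) is linear in $D$, every polynomial $U$ in $(X,Y)$ satisfies
\begin{equation}\label{Cprop}
\cC U=\cL U-(\cL U)\circ\varphi_0,\qquad \cR\,\cC U=-\cC U.
\end{equation}

\begin{lemma}\label{lem:poisson}
Let $F=\langle f,X^m\otimes Y^m\rangle$ for a kernel $f$. Then $\E F-\E_\infty F=\E\,\cC U$, where
\[
U=\sum_{j=1}^{2m}\sum_{a+b=j}\langle f_{ab},X^a\otimes Y^b\rangle,
\]
the kernels $f_{ab}$ do not depend on $\rho$, and $\sum_{a+b=j}|f_{ab}|_p\le Cj^{-2}|f|_p$ for each $p\ge0$.
\end{lemma}

\begin{lemma}\label{lem:apriori}
There is a constant $C_0$ such that the following hold whenever $\rho\ge C_0n$.
\begin{enumerate}
\item[(i)] If $F$ has a kernel $f$ with $|f|\le1$ and at most $c$ linked arguments, then
\[
|\E F-\E_\infty F|\le C\ell^3\sqrt{(c+1)/n}.
\]
\item[(ii)] If $Z$ is stationary and $\zeta$ is a sample of size $N\in[n,\gamma n]$ from $\varphi_sZ$, then, uniformly in $s$,
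\[
\|\kappa_A(\zeta)\|_p+\|\kappa_B(\zeta)\|_p\le C\sqrt\ell,\qquad\|\kappa_{AB}(\zeta)\|_p\le C\ell.
\]
\end{enumerate}
\end{lemma}

We also need a kernel for $F\circ\varphi_s$ when $F=\langle f,Z^m\rangle$. For $J\subset[m]$, let $f_J(\eta_1,\dots,\eta_{2m})=f(\xi)$, where $\xi_k=\eta_k$ for $k\in J$, and otherwise $\xi_k$ has the $A$-allele of $\eta_k$ and the $B$-allele of $\eta_{m+k}$. Then $f_J$ has at most $|J|$ linked arguments, and $|f_J|_p\le|f|_p$. If $J$ contains each index independently with probability $s$, then
\begin{equation}\label{mix}
F\circ\varphi_s=\E_J\langle f_J,Z^{2m}\rangle.
\end{equation}

We first prove the theorem with extra logarithms. We then construct a second expansion, which has the right remainder up to an additive error, and compare the two. Put $\varepsilon=n\ell/\rho$.

\medskip\noindent\emph{Step 1: An exact remainder.}
Let $|F|_{m,p}$ be the infimum of $|f|_p$ over kernels in $m$ gametes that represent $F$. It is nonincreasing in $m$ and in $p$. Since $\|S\|_p\le C\ell$, we have $|\E F|\le C|F|_{m,p}$. Lemma~\ref{lem:gen} and (\ref{mix}) give
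\begin{equation}\label{crude}
|\cL F|_{4m,p+2}\le Cm\ell^2|F|_{m,p},\qquad
|F\circ\varphi_s-F\circ\varphi_0|_{2m,p}\le2\min(1,ms)|F|_{m,p}.
\end{equation}
Let $G=\int_0^1(F\circ\varphi_s-F\circ\varphi_0)\,ds/s$, so that $|G|_{2m,p}\le C\ell|F|_{m,p}$. Because
\begin{equation}\label{flow}
\cR(F\circ\varphi_s)=-s\,\partial_s(F\circ\varphi_s),
\end{equation}
we have $\cR G=F\circ\varphi_0-F$. Let $U$ be given by Lemma~\ref{lem:poisson} for $F\circ\varphi_0$. Applying (\ref{Cprop}) and (\ref{crude}) to each term of $U$ gives
\[
|\cC U|_{16m,p+2}\le C\ell^2\sum_{j\le2m}j^{-1}|F|_{m,p}\le C\ell^3|F|_{m,p}.
\]
Now $\E F-\E_\infty F=-\E\,\cR(G+\cC U)$. With $TF=\cL(G+\cC U)$, which does not depend on $\rho$, (\ref{stat}) and (\ref{crude}) yield
\[
\E F=\E_\infty F+\rho^{-1}\E\,TF,\qquad|TF|_{64m,p+4}\le Cn\ell^5|F|_{m,p}.
\]

Let $f$ be any function of the outcome with $|f|\le1$. It is a kernel in $n$ gametes, and $F=\langle f,Z^n\rangle$ satisfies $\E F=\sum fq$. Iterating $M$ times, we obtain
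\begin{equation}\label{step1}
\Bigl|\E F-\sum_{k<M}\mu_k\varepsilon^k\Bigr|\le C(\ell^4\varepsilon)^M\qquad(\varepsilon>0),
\end{equation}
with $\mu_k=(n\ell)^{-k}\E_\infty T^kF$. Letting $\rho\to\infty$ for fixed $n$ shows that $\mu_k=(n\ell)^{-k}\sum fq_k$. The theorem therefore amounts to replacing the right-hand side of (\ref{step1}) by $C\varepsilon^M$, uniformly in $f$. For bounded $n$ there is nothing more to prove, so we assume $\ell\ge\max(C_0,3)$.

\medskip\noindent\emph{Step 2: A sharp remainder with an additive error.}
Suppose $\varepsilon\le1$, so that Lemma~\ref{lem:apriori} applies. Let $s_0=\ell^{-(24M^2+8M+6)}$, and for any polynomial $F$ define
\[
\tilde TF=\int_{s_0}^1\cL(F\circ\varphi_s)\,\frac{ds}s.
\]
By (\ref{stat}) and (\ref{flow}), $\E F=\E(F\circ\varphi_{s_0})+\rho^{-1}\E\,\tilde TF$, and hence
\begin{equation}\label{iterate}
\E F=\sum_{k<M}\rho^{-k}\,\E\bigl[(\tilde T^kF)\circ\varphi_{s_0}\bigr]+\rho^{-M}\E\,\tilde T^MF.
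\end{equation}
If $F$ has a kernel $f$ in $m\geq n$ gametes, apply Lemma~\ref{lem:gen} to each $f_J$ in (\ref{mix}) and use the Cauchy--Schwarz inequality in $J$. Since $\E_J|J|=sm$, this gives a kernel $\tilde Tf$ for $\tilde TF$, in $8m$ gametes, with
\begin{equation}\label{Ttilde}
|\tilde Tf(\zeta)|\le Cm\int_{s_0}^1\bigl[\kappa_A+\kappa_B+\sqrt s\,\kappa_{AB}\bigr](\zeta)\;\E\bigl[f^{[1]}(\xi^s)^2\mid\zeta\bigr]^{1/2}\,\frac{ds}s.
\end{equation}
Here $\xi^s$ is obtained by drawing $2m$ gametes from $\zeta$ without replacement and combining them according to the random set $J$.

Let $[f]_{p,r}=\sup_{0\le t\le1}\|f^{[r]}(\xi)\|_p$, where $\xi$ is a sample from $\varphi_tZ$ and $Z$ is stationary. Altering $r$ gametes of $\zeta$ alters at most $r$ gametes of $\xi^s$, so (\ref{Ttilde}) also holds with $(\tilde Tf)^{[r]}$ on the left and $f^{[r+1]}$ on the right. If $\zeta$ is a sample from $\varphi_tZ$, then $\xi^s$ is a sample from $\varphi_{st}Z$. The inequalities of Minkowski, H\"older and Jensen, together with Lemma~\ref{lem:apriori}(ii), now give for $p\ge1$
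\[
[\tilde Tf]_{p,r}\le Cn\bigl(\sqrt\ell\,\log(1/s_0)+\ell\bigr)[f]_{2p,r+1}\le Cn\ell\,[f]_{2p,r+1}.
\]
For our test function, which has $|f|\le1$, the last term of (\ref{iterate}) is thus at most $C\varepsilon^M$ in absolute value.

For the other terms, (\ref{Ttilde}) also gives $|\tilde Tf|_{p+2}\le Cn\ell^3|f|_p$. Hence $f_k=\rho^{-k}\tilde T^kf$ satisfies $|f_k|_{2k}\le C\ell^{2k}$. All moments of $S/\ell$ are bounded, both for samples from $\varphi_{s_0}Z$ and under $\E_\infty$. In either case the mean of $|f_k|\one\{S>\ell^2\}$ is therefore $O(\ell^{-j})$ for every $j$. The kernel $f_k\one\{S\le\ell^2\}$ is bounded by $C\ell^{4k}$. By (\ref{mix}) and Lemma~\ref{lem:apriori}(i), its two means differ by at most $C\ell^{4k+3}(s_0+1/n)^{1/2}$. Our choice of $s_0$ now gives
\begin{equation}\label{step2}
\Bigl|\E F-\sum_{k<M}\tilde\mu_k\varepsilon^k\Bigr|\le C\bigl(\varepsilon^M+\ell^{-12M^2}\bigr)\qquad(0<\varepsilon\le1),
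\end{equation}
where $\tilde\mu_k=(n\ell)^{-k}\E_\infty\tilde T^kF$ does not depend on $\rho$.

\medskip\noindent\emph{Step 3: Comparison.}
By (\ref{step1}) and (\ref{step2}), the polynomial $\sum_{k<M}(\mu_k-\tilde\mu_k)\varepsilon^k$ is bounded by $C\ell^{4M-12M^2}$ for $0<\varepsilon\le\ell^{-12M}$. Rescale this interval to $(0,1]$ and use the equivalence of norms on polynomials of degree less than $M$. We find
\[
|\mu_k-\tilde\mu_k|\le C\ell^{12Mk+4M-12M^2}\le C\ell^{-8M}\qquad(k<M).
\]
Substituting in (\ref{step2}) gives
\begin{equation}\label{goal}
\Bigl|\E F-\sum_{k<M}\mu_k\varepsilon^k\Bigr|\le C\varepsilon^M
\end{equation}
for $\ell^{-8}\le\varepsilon\le1$. Since $M$ is arbitrary and $|\E F|\le1$, taking $\varepsilon=1$ shows that $|\mu_k|\le C$ for each $k$. This implies (\ref{goal}) for $\varepsilon>1$. For $\varepsilon<\ell^{-8}$, use (\ref{step1}) with $2M$ in place of $M$. Its remainder is at most $C(\ell^8\varepsilon)^M\varepsilon^M\le C\varepsilon^M$, and the terms with $M\le k<2M$ are also at most $C\varepsilon^M$. Thus (\ref{goal}) holds for all $\varepsilon>0$. \qed

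\subsection{Proof of Lemma \ref{lem:gen}}\label{sec:pgen}

Fix $\zeta$, of length $N=4m$. All expectations in this proof are conditional on $\zeta$. Retain each of its members independently with probability $1/2$. Let $m'$ be the number retained, and put $r=N-m'$. List the retained members in random order, followed by the others in random order. The resulting list $\eta$ is a uniform permutation of $\zeta$, independent of $m'$. We evaluate $f$ on its first $m$ entries.

The mutation terms of $\cL$, averaged over $\eta$, give a kernel bounded by $Cm\,\E f^{[1]}(\eta)$. The pair terms are represented by the kernel
\begin{equation}\label{gdef}
\E\sum_{l\le m}\ \sum_{k\le\max(m,m'),\,k\ne l}(\Psi_{kl}f-f)(\eta),
\end{equation}
because the terms with $k>m$ integrate to zero against $Z^N$. The event $m'<m$ has probability at most $e^{-m/2}$, so it contributes at most $C\,\E f^{[1]}(\eta)$.

On the event $m'\ge m$, divide $[m]$ into sets $I_A$, $I_B$ and $I_{AB}$, with $|I_{AB}|\le c$, so that the arguments in $I_\tau$ enter $f$ only through their $\tau$-types. Fix $\tau$ and write $I=I_\tau$. It suffices to bound the contribution of $l\in I$ by $C\sqrt{|I|m}\,\kappa_\tau\|f^{[1]}(\eta)\|_2$. Among the $N_\alpha$ members of type $\alpha$, let $n_\alpha$ be retained, and put $r_\alpha=N_\alpha-n_\alpha$.

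Fix $l\in I$, and condition on $m'$ and on the members in the positions $k\le m'$, $k\ne l$. Suppose $n'_\alpha$ of these have type $\alpha$, and let $f(\alpha)$ be the value of $f$ when its $l$th argument has type $\alpha$. Then $\sum_k\Psi_{kl}f=\sum_\alpha n'_\alpha f(\alpha)$. The entry $\eta_l$ has type $\alpha$ with conditional probability $(N_\alpha-n'_\alpha)/(r+1)$. So, if $n'_\alpha<N_\alpha$, then $n'_\alpha f(\alpha)$ is the conditional mean of
\[
\one\{\eta_l\text{ has type }\alpha\}\,\frac{(n_\alpha-1)(r+1)}{r_\alpha+1}\,f(\eta).
\]
If $n'_\alpha=N_\alpha$, then $r_\alpha=0$ and $|n'_\alpha f(\alpha)|\le N_\alpha f^{[1]}(\eta)$. The contribution of $I$ to (\ref{gdef}) is therefore bounded in absolute value by
\begin{equation}\label{weights}
\E\Bigl[\one\{m'\ge m\}\Bigl(\Bigl|\sum_{l\in I}w_{\alpha(l)}\Bigr|+|I|\sum_\alpha N_\alpha\one\{r_\alpha=0\}\Bigr)f^{[1]}(\eta)\Bigr],
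\end{equation}
where $\alpha(l)$ is the type of $\eta_l$ and
\[
w_\alpha=\frac{(n_\alpha-1)(r+1)}{r_\alpha+1}-(m'-1)=(r+1)\Bigl[\frac{n_\alpha-r_\alpha-2}{r_\alpha+1}-\frac{m'-r-2}{r+1}\Bigr].
\]

The $n_\alpha$ are independent binomial variables. The sum $\sum_\alpha N_\alpha\one\{r_\alpha=0\}$ has mean $\sum_\alpha N_\alpha2^{-N_\alpha}$ and variance at most $CH$, so its $L^2$ norm is at most $C\kappa_\tau$. Given the retained set, with $m'\ge m$, the positions in $I$ hold a simple random sample from it. The conditional second moment of $\sum_{l\in I}w_{\alpha(l)}$ is thus at most
\begin{equation}\label{srs}
\frac{|I|}{m}\Bigl[\Bigl(\sum_\alpha n_\alpha w_\alpha\Bigr)^2+\sum_\alpha n_\alpha w_\alpha^2\Bigr].
\end{equation}
We use the binomial estimates $\|n_\alpha-r_\alpha\|_p\le C\sqrt{N_\alpha}$ and $\|(r_\alpha+1)^{-1}\|_p\le C/N_\alpha$, and their analogues for $(m',r)$. They give $\E\sum_\alpha n_\alpha w_\alpha^2\le CN^2H$. For the first term of (\ref{srs}), put
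\[
\phi(i,j)=\frac{i(i-1)}{j+1}-2i+j=\frac{(i-j)^2-3i+j}{j+1}.
\]
The linear parts cancel on summation, so
\[
\sum_\alpha n_\alpha w_\alpha=(r+1)\Bigl[\sum_\alpha\phi(n_\alpha,r_\alpha)-\phi(m',r)\Bigr].
\]
By the binomial estimates, each $\phi$ here has a bounded second moment. The identity $\binom{N_\alpha}{i}\frac{i}{N_\alpha-i+1}=\binom{N_\alpha}{i-1}$ gives $\E\phi(n_\alpha,r_\alpha)=-N_\alpha2^{-N_\alpha}$. By independence, $\|\sum_\alpha n_\alpha w_\alpha\|_2\le CN\kappa_\tau$. Hence (\ref{srs}) has mean at most $C|I|m\kappa_\tau^2$. Applying the Cauchy--Schwarz inequality to (\ref{weights}) completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:poisson}}

We run the usual dual chain $(f_t)$ of two independent loci, started from $f$. Each ordered pair of variables at the same locus is identified at rate $1$. Each variable is integrated out at rate $\theta_A$ or $\theta_B$, according to its locus. When $f_t$ has $a_t$ and $b_t$ variables at the two loci, put $F_t=\langle f_t,X^{a_t}\otimes Y^{b_t}\rangle$. Every jump lowers $a_t+b_t$ by one, until $F_t$ becomes a constant at some time $t_*$.

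Let $U$ be the mean of $\int_0^{t_*}F_t\,dt$ over the chain. The generator of the chain acts on $F_t$ as $\cL_0$, so Dynkin's formula shows that $\cL_0U+F$ is constant. Since $\E_\infty\cL_0U=0$, the constant is $\E_\infty F$. By (\ref{stat}), $\E(\cL_0+\cC)U=0$, which gives $\E F-\E_\infty F=\E\,\cC U$.

The kernel $f_{ab}$ is the mean of $\int f_t\one\{a_t=a,b_t=b\}\,dt$. Given the jump chain, the mean time spent with $a_t+b_t=j$ is at most $Cj^{-2}$. If $\nu$ is the total number of integrations, then $|f_t|_p\le(1+\nu/\ell)^p|f|_p$. Finally, $\nu$ has the law of the total number of alleles in two independent one-locus samples of size $m$, so all moments of $\nu/\ell$ are bounded. \qed

\subsection{Proof of Lemma \ref{lem:apriori}}\label{sec:papriori}

Let $u_0=\lfloor\log_2n\rfloor$. An allele has \emph{class} $u<u_0$ if its frequency lies in $(2^{-u-1},2^{-u}]$. All other alleles have class $u_0$ and are called \emph{rare}. By (\ref{PD}), the total masses $\beta_A$ and $\beta_B$ of the rare alleles have $L^p$ norms at most $C/n$. Write $\sum_{(u,v)}$ for a sum over pairs $(i,j)$ of classes $u$ and $v$. We first show that
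\begin{equation}\label{LD}
\E\sum_{(u,v)}z_{ij}\le C2^{-u-v},\qquad\E\sum_{(u,v)}D_{ij}^2\le\frac{C2^{-u-v}}\rho.
\end{equation}

Divide $[0,1]$ into $k$ equal intervals. For two of them, $I$ and $I'$, put $x=X(I)$, $y=Y(I')$, $z=Z(I\times I')$ and $d=z-xy$. By polynomial approximation, (\ref{stat}) holds for smooth functions of $(x,y,z)$. On such functions $\cR=-d\,\partial_z$ and
\begin{align*}
\cL={}&x(1-x)\partial_x^2+y(1-y)\partial_y^2+z(1-z)\partial_z^2+2d\,\partial_x\partial_y+2z(1-x)\partial_x\partial_z+2z(1-y)\partial_y\partial_z\\
&+\theta_A(1/k-x)\partial_x+\theta_B(1/k-y)\partial_y+[\theta_A(y/k-z)+\theta_B(x/k-z)]\partial_z.
\end{align*}
Define the nonnegative form $\Gamma$ by $\cL(FG)=F\cL G+G\cL F+2\Gamma(F,G)$. Then
\[
\cL d=-(2+\theta_A+\theta_B)d,\qquad\Gamma(d,d)=\operatorname{Var}_Z[(\one_I-x)(\one_{I'}-y)]\le z+3xy.
\]
Let $w=(1+2^ux)^{-2}(1+2^vy)^{-2}$. Using $2^u,2^v\le n$ and $|d|\le\sqrt{xy}$, we find $|\cL w|\le Cnw$, $\Gamma(w,w)\le Cnw^2$ and $\Gamma(z,w)\le0$. Apply (\ref{stat}) to $zw$ and to $d^2w$, bounding $4|d\,\Gamma(d,w)|$ by $2\Gamma(d,d)w+Cnd^2w$. This gives
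\begin{align*}
\rho\,\E[(z-xy)w]&\le Cn\,\E[zw]+C\,\E[(x+y)w]/k,\\
2\rho\,\E[d^2w]&\le Cn\,\E[d^2w]+4\,\E[(z+3xy)w].
\end{align*}

Now sum over the $k^2$ cells. As $k\to\infty$, the sum $\sum_Ix(1+2^ux)^{-2}$ converges boundedly to $\sum_ix_i(1+2^ux_i)^{-2}$, whose $L^2$ norm is at most $C2^{-u}$ by (\ref{PD}). In the limit, therefore, $\E\sum xyw\le C2^{-u-v}$ and $\E\sum(x+y)w/k\le Cn2^{-u-v}$. If $C_0$ is large enough, the first term on each right-hand side can be absorbed into the left. The upper limits of $\E\sum zw$ and $\rho\,\E\sum d^2w$ are then at most $C2^{-u-v}$. Since $w\ge1/16$ on pairs of class $(u,v)$, Fatou's lemma gives (\ref{LD}).

\medskip\noindent\emph{Proof of} (i). The unlinked arguments see only the marginals of $Z$. The Hellinger bound for product measures therefore gives
\[
|F-F\circ\varphi_0|^2\le4c\sum_{i,j}\bigl(\sqrt{z_{ij}}-\sqrt{x_iy_j}\bigr)^2\le4c\Bigl[\sum_{u,v<u_0}\sum_{(u,v)}\frac{D_{ij}^2}{x_iy_j}+2\beta_A+2\beta_B\Bigr].
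\]
By (\ref{LD}), $\E|F-F\circ\varphi_0|\le C\ell\sqrt{c/n}$.

Next, apply Lemma~\ref{lem:poisson} to $F\circ\varphi_0$ with $p=0$. Given $Z$, let $N_i$ and $N_j'$ be the allele counts in independent samples of sizes $a$ and $b$ from $X$ and $Y$. Since $D$ has zero marginals, (\ref{C}) can be written as
\[
\cC\langle f_{ab},X^a\otimes Y^b\rangle=2\,\E\Bigl[f_{ab}\sum_{i,j}D_{ij}\Bigl(\frac{N_i}{x_i}-a\Bigr)\Bigl(\frac{N'_j}{y_j}-b\Bigr)\Bigm|Z\Bigr].
\]
For $i$ of class $u$, the conditional mean of $|N_i/x_i-a|$ is at most $\min(2a,\sqrt{a/x_i})\le C\sqrt a\,2^{u/2}$. Summing over $a$ and $b$, we obtain
\[
|\cC U|\le C\ell\sum_{u,v\le u_0}2^{(u+v)/2}\sum_{(u,v)}|D_{ij}|.
\]
Each of the $O(\ell^2)$ terms of the outer sum has mean at most $Cn^{-1/2}$. For $u,v<u_0$, this follows from the Cauchy--Schwarz inequality, the bound $\E K_uL_v\le C$ and the second part of (\ref{LD}). When $u$ or $v$ equals $u_0$, it follows from $|D_{ij}|\le z_{ij}+x_iy_j$, the first part of (\ref{LD}) and (\ref{PD}). Hence $\E|\cC U|\le C\ell^3n^{-1/2}$, which proves (i).

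\medskip\noindent\emph{Proof of} (ii). The term $\sqrt H$ is at most $\sqrt S$ for $\tau=A,B$ and at most $S$ for $\tau=AB$, so it satisfies the stated bounds. Consider $\sum_\alpha N_\alpha2^{-N_\alpha}$. The types involving a rare allele contribute at most the number of gametes that carry a rare allele. This number is bounded in $L^p$, because $N\beta_A$ and $N\beta_B$ are.

For $\tau=AB$ and $u,v<u_0$, let $V_{uv}\le K_uL_v$ be the contribution of class $(u,v)$, and put $\mu=n2^{-u-v}$. A type of frequency $\pi$ under $\varphi_sZ$ has conditional mean contribution at most $\min\{N\pi,2/(N\pi)\}$. The first bound and (\ref{LD}) give $\E V_{uv}\le C\mu$. By (\ref{LD}) again, the expected number of pairs in the class with $|D_{ij}|>x_iy_j/2$ is at most $C2^{u+v}/\rho\le C/\mu$. All other pairs have $\pi\ge x_iy_j/2$, so the second bound gives $\E V_{uv}\le C/\mu$. Therefore
\[
\|V_{uv}\|_p^{2p}\le\E V_{uv}\;\E(K_uL_v)^{2p-1}\le C\min(\mu,1/\mu).
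\]
For each $u$, the sum of $\|V_{uv}\|_p$ over $v$ is bounded, so the total is at most $C\ell$. For $\tau=A$ or $B$, the same argument bounds the contribution of class $u$ by $C(2^u/n)^{1/(2p)}$ in $L^p$, and these bounds have a bounded sum. \qed

\subsection{Proof of Proposition \ref{prop:q2}}\label{sec:pq2}

Put $R(\ba,\bb)=q_2(\ba,\bb,\bz)/[q^A(\ba)q^B(\bb)]$. Ewens' formula turns (\ref{q2rec}) into
\[
\lambda_a^A\Bigl[R(\ba,\bb)-\sum_i\frac{a_i}aR(\ba-\be_i,\bb)\Bigr]+\lambda_b^B\Bigl[R(\ba,\bb)-\sum_j\frac{b_j}bR(\ba,\bb-\be_j)\Bigr]=4\psi^A(\ba)\psi^B(\bb).
\]
Let $\ba_t$ start from $\ba$ and, when its size is $m$, lose a uniformly chosen gamete at rate $\lambda_m^A$. Define $\bb_t$ similarly and independently. The left-hand side is minus the generator of $(\ba_t,\bb_t)$ applied to $R$. Since $\psi^A$ and $\psi^B$ vanish on samples of size at most one,
\begin{equation}\label{Rint}
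R(\ba,\bb)=4\int_0^\infty\E\psi^A(\ba_t)\;\E\psi^B(\bb_t)\,dt.
\end{equation}

Write $\theta=\theta_A$. The size of $\ba_t$ is the line-of-descent process of Tavar\'e (1984), run at twice the usual speed. It equals $m\ge1$ with probability
\[
\sum_{k=m}^ae^{-\lambda_k^At}\,\frac{(2k+\theta-1)\,a!}{(a-k)!\,(a+\theta)_k}\,\frac{(-1)^{k-m}(\theta+m)_{k-1}}{m!\,(k-m)!}.
\]
Given its size $m$, $\ba_t$ is a uniform subsample, so $\psi^A(\ba_t)$ has conditional mean
\[
m\Bigl[\theta-(\theta+m-1)\sum_i\frac{a_i}a\binom{a-a_i}{m-1}\Big/\binom{a-1}{m-1}\Bigr].
\]
Multiply these expressions and sum over $j=m-1$. We have
\[
\sum_{j=0}^{k-1}\frac{(-1)^{k-1-j}(\theta+j+1)_{k-1}}{j!\,(k-1-j)!}=1,
\]
because the $(k-1)$th difference of a monic polynomial of degree $k-1$ is $(k-1)!$. It follows that $\E\psi^A(\ba_t)=\sum_{k=1}^a\chi_k^A(\ba)e^{-\lambda^A_kt}$, where $\chi_1^A=0$. Substitution in (\ref{Rint}) gives the result. \qed

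\subsection{Proof of Theorem \ref{thm:resum}}\label{sec:presum}

For a sample $\xi_1,\dots,\xi_m$ with alleles $\xi_k=(A_k,B_k)$, put
\[
h^A_{kl}=\frac{\one\{A_k=A_l\}}{X(\{A_k\})}-1,\qquad h^B_{kl}=\frac{\one\{B_k=B_l\}}{Y(\{B_k\})}-1,\qquad h_{kl}=(1+h^A_{kl})(1+h^B_{kl})-1.
\]
For any real numbers $g_{kl}$,
\begin{equation}\label{ustat}
\E\Bigl|\sum_{k<l}g_{kl}h^A_{kl}\Bigr|\le C\sqrt\ell\,\Bigl(\sum_{k<l} g_{kl}^2\Bigr)^{1/2},\qquad
\E_\infty\Bigl|\sum_{k<l}g_{kl}h_{kl}\Bigr|\le C\ell\,\Bigl(\sum_{k<l} g_{kl}^2\Bigr)^{1/2},
\end{equation}
and the first bound also holds at $B$. To see this, condition on $X$ and split $1+h^A_{kl}$ according to whether the shared allele is rare, as defined in Section~\ref{sec:papriori}. Centering each part in both variables gives two functions whose sum is $h^A_{kl}$. The nonrare parts are orthogonal for distinct pairs, and have second moment at most the number of nonrare alleles, whose mean is $O(\ell)$. The rare parts have first absolute moment at most $4\beta_A$, whose mean is $O(1/n)$. Since $\sum|g_{kl}|\le m(\sum g_{kl}^2)^{1/2}$, the first bound follows. The second is proved in the same way, using the pairs of nonrare alleles, whose mean number is $O(\ell^2)$.

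We may assume $\rho\ge C_0n$, since otherwise the theorem is trivial. Consider a Markov chain $\Pi_t$ on partitions of $[n]$ whose blocks are marked active or frozen. It starts from $n$ active singletons. Each pair of active blocks merges at rate $2$, and each active block freezes at rate $\rho$. The number $c(\Pi_t)$ of active blocks has mean at most $ne^{-\rho t}$. The final partition $\Pi_\infty$ follows Ewens' formula with parameter $\rho$.

Let $f$ be a function of the outcome with $|f|\le1$. Let $F_\Pi(Z)$ be the mean of $f$ when each block of $\Pi$ independently receives one haplotype, drawn from $Z$ if the block is active and from $X\otimes Y$ if it is frozen. Then $F_\Pi$ has a kernel $f_\Pi$, bounded by $1$, in at most $2n$ gametes, of which $c(\Pi)$ are linked. Averaging over the chain, set
\[
v(t)=\E F_{\Pi_t},\qquad v_\infty(t)=\E_\infty F_{\Pi_t}.
\]
Clearly $v(0)=\sum fq$. Also $v_\infty(\infty)=\sum f\tilde q$, as is seen by grouping the values of $\Pi_\infty$ according to the number $m_{ij}$ of blocks carrying haplotype $(i,j)$.

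Let $\cD F_\Pi$ be the part of $\cL F_\Pi$ that comes from pairs of active blocks. The generator of the chain sends $F_\Pi$ to $(\cD+\rho\cR)F_\Pi$. By (\ref{stat}), and because $\cR F_\Pi$ vanishes when $D=0$,
\[
v'(t)=-\E(\cL-\cD)F_{\Pi_t},\qquad v_\infty'(t)=\E_\infty\cD F_{\Pi_t}.
\]
The mutation terms of $(\cL-\cD)F_\Pi$ are $O(n)$. Every pair term involves an argument $l$ that enters through one locus only, say $A$, and then
\[
\langle\Psi_{kl}f_\Pi-f_\Pi,Z^m\rangle=\langle\Psi_{lk}f_\Pi-f_\Pi,Z^m\rangle=\langle f_\Pi h^A_{kl},Z^m\rangle.
\]
The first bound in (\ref{ustat}) thus gives $|v'(t)|\le Cn\sqrt\ell$. When $Z=X\otimes Y$, the same identity holds for two active blocks with $h_{kl}$ in place of $h^A_{kl}$. The second bound then gives $|v_\infty'(t)|\le C\ell ne^{-\rho t}$. Finally, Lemma~\ref{lem:apriori}(i) gives $|v(t)-v_\infty(t)|\le C\ell^3(e^{-\rho t}+1/n)^{1/2}$. Altogether,
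\[
\Bigl|\sum f(q-\tilde q)\Bigr|\le C\Bigl[tn\sqrt\ell+\ell^3\bigl(e^{-\rho t}+1/n\bigr)^{1/2}+\frac{n\ell}\rho e^{-\rho t}\Bigr].
\]
Taking $t=8\rho^{-1}\log\ell$ proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:critical}}\label{sec:pcritical}

We work under $\E_\infty$, with a sample $\xi_1,\dots,\xi_n$ from $P=X\otimes Y$. Given $P$, an Ewens partition with parameter $\rho$ and independent labels from $P$ can be generated by drawing the $k$th gamete from $(\rho P+\sum_{l<k}\delta_{\xi_l})/(\rho+k-1)$ [Blackwell and MacQueen (1973)]. Hence $\tilde q/q_0$ is the conditional mean, given the outcome, of
\[
\Lambda=\prod_{k=1}^n\Bigl(1+\frac{e_k}{\rho+k-1}\Bigr),\qquad e_k=\sum_{l<k}h_{lk}.
\]
We find the limit law of $\Lambda$ and then show that $\Lambda$ is asymptotically a function of the outcome.

\medskip\noindent\emph{Step 1: A central limit theorem.}
Write $p_\alpha$ for the masses of $P$, and put $\omega=\ell^{-3/4}$. Let $\cH=\{\alpha:np_\alpha>\omega\}$, $d=|\cH|$ and $\beta=\sum_{\alpha\notin\cH}p_\alpha$. By (\ref{PD}), the counting measure of the points $-\ell^{-1}\log x_i$, divided by $\ell$, converges vaguely to $\theta_A$ times Lebesgue measure, and likewise at $B$. Consequently
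\[
d/\ell^2\to\theta_A\theta_B/2,\qquad\text{that is,}\qquad n^2d/2\sim\rho_n^2\qquad\text{a.s.}
\]
Since $\E_\infty\sum_{u+v=j}K_uL_v\le C(j+1)$, we also have
\[
\E_\infty[n\beta]\le C\omega\ell,\qquad\E_\infty\sum_{\alpha\notin\cH}(np_\alpha)^2\le C\omega^2\ell\to0.
\]
Thus, with probability tending to one, no haplotype outside $\cH$ is sampled twice. Define
\[
h'_{lk}=\sum_{\alpha\in\cH}\frac{(\one\{\xi_l=\alpha\}-p_\alpha)(\one\{\xi_k=\alpha\}-p_\alpha)}{p_\alpha},\qquad e'_k=\sum_{l<k}h'_{lk}.
\]
On the event just described, $h_{lk}-h'_{lk}=\beta-\one\{\xi_l\notin\cH\}-\one\{\xi_k\notin\cH\}$ for $l<k$. Therefore
\begin{equation}\label{trunc}
\sum_k|e_k-e_k'|=O_P(n\omega\ell)=o_P(\rho_n).
\end{equation}

Condition on $X$ and $Y$, so that the $e'_k$ are martingale differences. Let $\Delta_\alpha=\sum_{l<k}(\one\{\xi_l=\alpha\}-p_\alpha)$. The conditional variance of $e'_k$ given the past is
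\[
\sum_{\alpha\in\cH}\frac{\Delta_\alpha^2}{p_\alpha}-\Bigl(\sum_{\alpha\in\cH}\Delta_\alpha\Bigr)^2.
\]
The second term has mean at most $n$. The first equals $\sum_{l,l'<k}h'_{ll'}$ and has mean $(k-1)(d-1+\beta)$. Its off-diagonal part has variance at most $2n^2d$, and its diagonal part has variance at most $Cn\sum_{\cH}p_\alpha^{-1}\le Cn^2d/\omega$. As $\sqrt{d/\omega}=o(d)$, the conditional variances sum to $(1+o_P(1))\rho_n^2$. Moreover, the fourth central moment of the binomial distribution gives
\[
\sum_k\E_\infty[(e'_k)^4\mid X,Y]\le Cn\sum_{\alpha\in\cH}\frac{np_\alpha+(np_\alpha)^2}{p_\alpha^3}\le\frac{Cn^4d}{\omega^2}=o(\rho_n^4).
\]
These are the variance and Lyapunov conditions of the martingale central limit theorem [Hall and Heyde (1980), Corollary 3.1], so $\sum_k e'_k/\rho_n$ converges in distribution to $W$. They also give $\max_k|e'_k|=o_P(\rho_n)$ and $\sum_k(e'_k)^2=(1+o_P(1))\rho_n^2$. By orthogonality, replacing $\rho+k-1$ by $\rho$ in $\sum_k e'_k/(\rho+k-1)$ causes an error of conditional $L^2$ norm $O(n^2\sqrt d/\rho^2)=o(1)$. Using (\ref{trunc}) and expanding the logarithm, we conclude that
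\begin{equation}\label{LAN}
\log\Lambda=\frac1\rho\sum_{k<l}h_{kl}-\frac{\rho_n^2}{2\rho^2}+o_P(1),\qquad\frac1{\rho_n}\sum_{k<l}h_{kl}\to W\ \text{ in distribution.}
\end{equation}

\medskip\noindent\emph{Step 2: Removing the population frequencies.}
If $A_k=A_l$ is the allele $i$, put
\[
g^A_{kl}=\frac{n-1+\theta_A}{c_{i\cdot}-1}-\frac1{x_i},
\]
and otherwise put $g^A_{kl}=0$. Define $g^B_{kl}$ similarly. For $c_{i\cdot}\ge2$ we have $Q_i^A/Q^A=(n-1+\theta_A)/(c_{i\cdot}-1)$, so (\ref{q1}) reads
\[
\frac{q_1}{q_0}=\sum_{k<l}(h^A_{kl}+g^A_{kl})(h^B_{kl}+g^B_{kl}).
\]
Since $h=h^Ah^B+h^A+h^B$, it follows that
\begin{equation}\label{diff}
\frac{q_1}{q_0}-\sum_{k<l}h_{kl}=\sum_{k<l}\bigl[(g^A_{kl}-1)h^B_{kl}+(g^B_{kl}-1)h^A_{kl}+g^A_{kl}g^B_{kl}\bigr].
\end{equation}
With $r_i=(n-1+\theta_A)x_i-c_{i\cdot}+1$, we have
\[
\sum_{k<l}(g^A_{kl})^2\le\sum_{i:\,c_{i\cdot}\ge2}\frac{r_i^2}{x_i^2},\qquad\sum_{k<l}|g^A_{kl}|\le\sum_i\frac{c_{i\cdot}|r_i|}{x_i}.
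\]
Fix $\delta>0$. With probability at least $1-C\delta$, no allele with $x_i\le\delta/n$ is sampled. For the other alleles, $\E[r_i^2\mid X]\le C_\delta nx_i$ and $\E[c_{i\cdot}^2\mid X]\le C_\delta(nx_i)^2$. By (\ref{PD}), $\E\sum_{x_i>\delta/n}x_i^{-1}\le C_\delta n$ and $\E\sum_i\sqrt{x_i}<\infty$. Hence
\[
\sum_{k<l}(g^A_{kl})^2=O_P(n^2),\qquad\sum_{k<l}|g^A_{kl}|=O_P(n^{3/2}),
\]
and likewise at $B$.

The two loci are independent, so we may apply (\ref{ustat}) at one locus conditionally on the other. The first two sums in (\ref{diff}) are then $O_P(n\sqrt\ell)$. Given $X$, $Y$ and the allele counts, the alleles at the two loci appear in independent uniform orders. The conditional mean of $\sum|g^A_{kl}g^B_{kl}|$ is therefore $\binom n2^{-1}\sum|g^A_{kl}|\sum|g^B_{kl}|=O_P(n)$. Thus (\ref{diff}) is $o_P(\rho_n)$. By (\ref{LAN}), $W_n\to W$ in distribution, and $\Lambda-\hat\Lambda\to0$ in probability, where
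\[
\hat\Lambda=\exp\Bigl\{\frac{q_1}{\rho q_0}-\frac{\rho_n^2}{2\rho^2}\Bigr\}.
\]

\medskip\noindent\emph{Step 3: Conclusion.}
The variables $\Lambda$ are nonnegative with mean one, and their limit in distribution $e^{tW-t^2/2}$ also has mean one. They are therefore uniformly integrable. For any $R>0$, $\min(\hat\Lambda,R)$ is a function of the outcome, so
\[
\E_\infty|\tilde q/q_0-\Lambda|\le2\,\E_\infty|\Lambda-\min(\hat\Lambda,R)|\le2\,\E_\infty(\Lambda-R)^++o(1).
\]
Letting $R\to\infty$ and applying Theorem~\ref{thm:resum}, we obtain $\E_\infty|q/q_0-\Lambda|\to0$. This gives the uniform integrability of $q/q_0$ and, as the limit of $\Lambda$ is positive, also (\ref{expform}) under $q_0$. Uniform integrability transfers (\ref{expform}) to $q$. Finally,
\[
\|q-q_0\|\to\E|e^{tW-t^2/2}-1|=4\Phi(t/2)-2,
\]
as required. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}\label{sec:psharp}

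We work under $q_0$. The variables $W_n$ and $R_k=q_k/(\rho_n^kq_0)$ do not depend on $\rho$, and $W_n\to W$ in distribution by Theorem~\ref{thm:critical}. By a quantile coupling on an enlarged space, there are standard normal variables $W_n'$ with $W_n-W'_n\to0$ in probability.

Fix $t\in(0,1]$ and take $\rho=\rho_n/t$. Theorems~\ref{thm:critical} and~\ref{thm:main} give, respectively,
\[
\bigl\|q/q_0-e^{tW_n'-t^2/2}\bigr\|_1\to0,\qquad\Bigl\|q/q_0-\sum_{j\le k}t^jR_j\Bigr\|_1\le Ct^{k+1}.
\]
Since $\|\He_j(W)\|_2=\sqrt{j!}$, the terms of the Hermite series with $j>k$ have total $L^1$ norm at most $Ct^{k+1}$. Hence
\[
\limsup_{n\to\infty}\Bigl\|\sum_{j\le k}t^j\Bigl(R_j-\frac{\He_j(W_n')}{j!}\Bigr)\Bigr\|_1\le Ct^{k+1}.
\]
Suppose inductively that the terms with $j<k$ tend to zero in $L^1$. Dividing by $t^k$ and letting $t\to0$ shows that $\|R_k-\He_k(W_n')/k!\|_1\to0$. This proves the first assertion, and it gives
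\[
\|q_k\|=\rho_n^k\|R_k\|_1\sim\rho_n^k\,\frac{\E|\He_k(W)|}{k!}.
\]
By Theorem~\ref{thm:main}, the error of the first $M$ terms is $\|q_M\|\rho^{-M}+O((\rho_n/\rho)^{M+1})$, and the second assertion follows. \qed

\medskip
The same $L^1$ limits show that, if $\rho_n/\rho\to t\in(0,\infty)$, the error of the first $M$ terms tends to $\E|e^{tW-t^2/2}-\sum_{k<M}t^k\He_k(W)/k!|$, which is positive. No truncation of (\ref{expansion}) is therefore asymptotically exact in the critical regime.

\section*{References}
\begingroup\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Alberti, F. (2023). Asymptotic sampling distributions made easy: Loose linkage in the ancestral recombination graph. arXiv:2301.07394.
\item Barbour, A. D. (1990). Stein's method for diffusion approximations. \emph{Probab. Theory Related Fields} \textbf{84} 297--322.
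\item Bhaskar, A. and Song, Y. S. (2012). Closed-form asymptotic sampling distributions under the coalescent with recombination for an arbitrary number of loci. \emph{Adv. in Appl. Probab.} \textbf{44} 391--407.
\item Blackwell, D. and MacQueen, J. B. (1973). Ferguson distributions via P\'olya urn schemes. \emph{Ann. Statist.} \textbf{1} 353--355.
\item Ethier, S. N. and Griffiths, R. C. (1990a). The neutral two-locus model as a measure-valued diffusion. \emph{Adv. in Appl. Probab.} \textbf{22} 773--786.
\item Ethier, S. N. and Griffiths, R. C. (1990b). On the two-locus sampling distribution. \emph{J. Math. Biol.} \textbf{29} 131--159.
\item Ewens, W. J. (1972). The sampling theory of selectively neutral alleles. \emph{Theor. Popul. Biol.} \textbf{3} 87--112.
\item Gan, H. L. and Ross, N. (2021). Stein's method for the Poisson--Dirichlet distribution and the Ewens sampling formula, with applications to Wright--Fisher models. \emph{Ann. Appl. Probab.} \textbf{31} 625--667.
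\item Golding, G. B. (1984). The sampling distribution of linkage disequilibrium. \emph{Genetics} \textbf{108} 257--274.
\item Hall, P. and Heyde, C. C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press, New York.
\item Hudson, R. R. (2001). Two-locus sampling distributions and their application. \emph{Genetics} \textbf{159} 1805--1817.
\item Jenkins, P. A., Fearnhead, P. and Song, Y. S. (2015). Tractable diffusion and coalescent processes for weakly correlated loci. \emph{Electron. J. Probab.} \textbf{20}. arXiv:1405.6863.
\item Jenkins, P. A. and Song, Y. S. (2009). Closed-form two-locus sampling distributions: Accuracy and universality. \emph{Genetics} \textbf{183} 1087--1103.
\item Jenkins, P. A. and Song, Y. S. (2010). An asymptotic sampling formula for the coalescent with recombination. \emph{Ann. Appl. Probab.} \textbf{20} 1005--1028.
\item Jenkins, P. A. and Song, Y. S. (2012). Pad\'e approximants and exact two-locus sampling distributions. \emph{Ann. Appl. Probab.} \textbf{22} 576--607.
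\item Kamm, J. A., Spence, J. P., Chan, J. and Song, Y. S. (2016). Two-locus likelihoods under variable population size and fine-scale recombination rate estimation. \emph{Genetics} \textbf{203} 1381--1399.
\item Kingman, J. F. C. (1975). Random discrete distributions. \emph{J. Roy. Statist. Soc. Ser. B} \textbf{37} 1--22.
\item Ohta, T. and Kimura, M. (1969). Linkage disequilibrium at steady state determined by random genetic drift and recurrent mutation. \emph{Genetics} \textbf{63} 229--238.
\item Tavar\'e, S. (1984). Line-of-descent and genealogical processes, and their applications in population genetics models. \emph{Theor. Popul. Biol.} \textbf{26} 119--164.
\item Teh, Y. W., Jordan, M. I., Beal, M. J. and Blei, D. M. (2006). Hierarchical Dirichlet processes. \emph{J. Amer. Statist. Assoc.} \textbf{101} 1566--1581.
\item Watterson, G. A. (1976). The stationary distribution of the infinitely-many neutral alleles diffusion model. \emph{J. Appl. Probab.} \textbf{13} 639--651.
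\end{list}
\endgroup

\end{document}
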